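\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bZ{{\mathbb Z}}
\newcommand\bR{{\mathbb R}}
\newcommand\Sg{{\Sigma_g}}
\newcommand\Mg{{\mathcal M}_g}
\newcommand\Symp{\operatorname{Symp}}
\newcommand\Ham{\operatorname{Ham}}
\newcommand\sign{\operatorname{sign}}
\newcommand\area{\operatorname{area}}
\newcommand\Int{\operatorname{Int}}
\newcommand\cl[1]{\langle #1\rangle}

\begin{document}

\title[Foliated surface bundles with non-zero signature]
{An elementary construction of foliated surface bundles
with non-zero signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotschick and Morita proved that in every fiber genus $g\geq 3$ some
surface bundle over a surface has non-zero signature and is flat, with
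area-preserving holonomy. Their argument rests on the Thurston--Banyaga
perfectness theorem, and hence on KAM theory. We give an elementary proof.
The perfectness theorem is replaced by one polynomial identity, which
writes a linear twist of the $2$-sphere as a product of two
symplectomorphisms of finite order.
\end{abstract}

\maketitle

\section{Statement of the main result}\label{s:intro}

Let $\Sg$ denote the closed oriented surface of genus $g$. Since the work
of Kodaira~\cite{Kodaira} and Atiyah~\cite{Atiyah} it has been known that
the total space of a $\Sg$-bundle over a surface can have non-zero
signature. Such a bundle is called \emph{foliated}, or flat, if it carries
a foliation complementary to the fibers. Kotschick and
Morita~\cite[Theorem~1]{KM} showed that a non-zero signature is compatible
with flatness, even if the holonomy is required to preserve area. We
reprove their theorem in the following form.

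\begin{theorem}\label{th:main}
Let $g\geq 3$ and let $\omega$ be any area form on $\Sg$. There is a
foliated oriented $\Sg$-bundle $E\to B$ over a closed oriented surface,
with total holonomy in $\Symp(\Sg,\omega)$, such that $\sign E=4$.
\end{theorem}

A relation in the mapping class group $\Mg$ lifts to $\Symp\Sg$ only up to
an error isotopic to the identity, and the problem is to write this error
as a product of commutators. In~\cite{KM} its flux is corrected, and then
the theorem of Thurston and Banyaga~\cite{Banyaga,B} that $\Ham\Sg$ is
perfect is applied. The deduction is short, but the theorem it quotes is
deep: it combines a small divisor theorem of Herman and Sergeraert on the
torus with a difficult passage from the torus to other manifolds. The recent
treatment by Edtmair~\cite{Edtmair} also uses the Nash--Moser theorem.
Nariman's homotopy-theoretic approach~\cite{N1,N2} goes through the
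theorems of Mather--Thurston and McDuff and through Madsen--Weiss theory.

The proof below uses no perfectness theorem and no small divisors. Nor does
it assume the existence of bundles with non-zero signature, or any
knowledge of $H_2(\Mg)$. It has three steps.
\begin{enumerate}
\item Modulo commutators, the error of a relation in a planar surface does
not depend on how that surface is embedded in $\Sg$, and it is multiplied
by the degree in a covering (Section~\ref{s:planar}).
\item A suitably chosen Dehn twist about a contractible curve is a product
of commutators. This comes from the polynomial identity
(Section~\ref{s:sphere}).
\item So the lantern relation has trivial error when placed in a disk, and
therefore when placed anywhere. The same follows for its lift to a double
covering. These two relations combine to give signature $4$
(Section~\ref{s:proof}).
\end{enumerate}
We quote only Moser's theorem on area forms, the mapping class groups of
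the disk and the annulus, the lantern relation, Novikov additivity, and
textbook facts on Lefschetz fibrations.

Several ingredients have a history. The group of coinvariants in which we
measure errors is taken from~\cite[Section~2.1]{KM}. Fragmentation, and the
idea of moving a problem on commutators to a manifold where it can be
solved, go back to Thurston and Banyaga~\cite{B}. Lemma~\ref{l:ext} is a
general position argument of the kind used for homological stability. The
identity in Lemma~\ref{l:cubic} belongs to the classical action of the
modular group on the $SU(2)$-characters of a one-holed torus, studied by
Goldman~\cite{G1,G2}. For relations on a four-holed torus see
Korkmaz--Ozbagci~\cite{KO}. Cancelling singular fibers in pairs is the
method of~\cite{EKKOS}, and the signature of a relation is a notion of Endo
and Nagami~\cite{EN}. What appears to be new is the use of the modular
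group action, together with step (1), in place of perfectness.

\section{Symplectomorphisms of planar surfaces}\label{s:planar}

Surfaces are compact and connected and carry area forms. Embeddings
preserve these forms unless they are called smooth. We write $\Symp K$ for
the group of area-preserving diffeomorphisms of $K$ that are the identity
near $\partial K$, and $\Symp_0K$ for the subgroup of those with trivial
mapping class. If $K$ is a disk the two groups coincide, and if $K$ is an
annulus their quotient is generated by a Dehn twist~\cite{FM}.

Moser's theorem~\cite{Moser} says that two area forms of equal total area
that agree outside a compact subset of a connected open set $U$ differ by
an isotopy compactly supported in $U$. It also holds with parameters, and
it has the following standard consequences.
\begin{itemize}
\item[(M1)] Every element of $\Symp_0K$ is isotopic to the identity within
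$\Symp K$.
\item[(M2)] If $\partial K\neq\emptyset$ and $\area K<\area\Sg$, every
smooth orientation-preserving embedding $K\to\Sg$ is isotopic to an
area-preserving one.
\item[(M3)] Two embeddings of a disk in the interior of a surface $F$ differ
by an element of $\Symp F$, after an arbitrarily small shrinking of the
disk. The same holds for non-separating embeddings of an annulus.
\end{itemize}

Fix $g\geq3$. Put $G=\Symp\Sg$ and $G_0=\Symp_0\Sg$, and let
$N\subset G_0$ be the subgroup generated by all commutators $[\varphi,h]$
with $\varphi\in G$ and $h\in G_0$. The group
$$
A=G_0/N
$$
is abelian, and we write it additively. The class $\cl h\in A$ of
$h\in G_0$ is invariant under conjugation by $G$. We call $h$ \emph{null}
if $\cl h=0$. If $D$ is an abstract disk with $\area D<\area\Sg$, then by
(M2) and (M3) every $h\in\Symp D$ has a well-defined class $\cl h$,
computed by embedding $D$ in $\Sg$ in any way.

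On annuli we use coordinates $(\theta,s)\in\bR/\bZ\times\bR$ with area form
$d\theta\wedge ds$, and the maps
$$
T_f(\theta,s)=(\theta+f(s),s)\ ,\qquad \iota(\theta,s)=(-\theta,-s)\ .
$$
They satisfy
\begin{equation}\label{e:flip}
T_{f_1}T_{f_2}=T_{f_1+f_2}\ ,\qquad \iota\, T_{f(s)}\,\iota=T_{-f(-s)}\ .
\end{equation}
A \emph{shear} is a map $T_u$ of an annulus $|s|\leq\varepsilon$, where $u$
is even and vanishes near $\pm\varepsilon$.

\begin{proposition}\label{p:local}
Let $P$ be a planar surface with non-empty boundary and
$\area P<\area\Sg$, and let $h\in\Symp_0P$. Then the class $\cl h$ is the
same for all embeddings $P\to\Sg$. If $\tilde P\to P$ is a connected
$n$-fold covering and $\tilde h\in\Symp_0\tilde P$ is the lift of $h$, then
$\cl{\tilde h}=n\cl h$ for every embedding $\tilde P\to\Sg$.
\end{proposition}

\begin{proof}
\emph{Hamiltonian maps.} Both claims hold if $h$ is supported in a disk,
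because $\tilde h$ then consists of $n$ disjoint copies of $h$. Suppose next
that $h$ is generated by a Hamiltonian $H_t$ vanishing near $\partial P$.
Choose a partition of unity $\rho_1,\dots,\rho_m$ on its support, with
$\rho_j$ supported in the interior of a disk $D_j\subset P$. Let
$\varphi^j_t$ be the flow of $(\rho_1+\dots+\rho_j)H_t$. Then
$(\varphi^{j-1}_t)^{-1}\varphi^j_t$ is the flow of
$(\rho_jH_t)\circ\varphi_t^{j-1}$, so it is supported in $D_j$ for small
$t$. The product of these maps is the flow of $H_t$. Subdividing the time
interval, we see that $h$ is a product of maps supported in disks. So both
claims hold for $h$.

\emph{Every shear $T_u$ in $\Sg$ is null.} If its annulus is
non-separating, then by (M3) some $\varphi\in G$ agrees with $\iota$ on the
support of $T_u$, and $T_u=[T_{u/2},\varphi]$ by~\eqref{e:flip}. If the
annulus separates, it is a boundary collar of a pair of pants
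$Q\subset\Sg$ whose other two boundary curves are non-separating. There is
a function on $Q$, zero near $\partial Q$ and constant outside three
disjoint collars, whose time-one map $k$ is the product of $T_u$ and of
shears in the other two collars. Thus $\cl k=\cl{T_u}$. As $k$ is
Hamiltonian in $Q$, we may compute $\cl k$ after re-embedding $Q$ with all
three boundary curves non-separating. This gives $\cl k=0$.

\emph{The general case.} By (M1), $h$ is the end of an isotopy $h_t$
generated by closed $1$-forms $\lambda_t$ vanishing near $\partial P$.
Since $P$ is planar, $H^1(P,\partial P;\bR)$ is spanned by forms
$u_i(s)\,ds$, with $u_i$ even, supported in disjoint boundary collars. So
there is an isotopy $b_t$, consisting of products of shears, whose
generating forms have the same relative classes as the $\lambda_t$. Then
$b_t^{-1}h_t$ is generated by a Hamiltonian vanishing near $\partial P$.
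Shears are null and lift to products of shears, so we are reduced to the
first case.
\end{proof}

\section{Twist maps of the sphere}\label{s:sphere}

Let $S_L$ be the round sphere of area $2L$, with longitude $\theta$ and with
height $s$ scaled to range over $[-L,L]$. Its area form is
$d\theta\wedge ds$, and $T_f\in\Symp S_L$ for every smooth function $f$ on
$[-L,L]$. The following identity is the heart of the proof.

\begin{lemma}\label{l:cubic}
If $0<aL<1/4$, then $T_{as+1/4}=\beta\gamma$ for some
$\beta,\gamma\in\Symp S_L$ with $\beta^2=\gamma^3=1$.
\end{lemma}

\begin{proof}
The maps
$$
\beta(x,y,z)=(y,x,2xy-z)\ ,\qquad \gamma(x,y,z)=(z,x,y)
$$
of $\bR^3$ have orders $2$ and $3$. They preserve $dx\wedge dy\wedge dz$ and
the polynomial $\kappa=x^2+y^2+z^2-2xyz$, and
$\beta\gamma(x,y,z)=(x,z,2xz-y)$. On the slab $|x|<1$ introduce cylindrical
coordinates $(t,\rho,\vartheta)$, with $0<t<\pi$, by
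$$
x=\cos t\ ,\qquad y=\rho\cos\vartheta\ ,\qquad z=\rho\cos(\vartheta+t)\ .
$$
Direct substitution gives
\begin{gather*}
\kappa=\cos^2t+\rho^2\sin^2t\ ,\qquad
d\kappa\wedge d\vartheta\wedge dt=2\,dx\wedge dy\wedge dz\ ,\\
\beta\gamma(t,\rho,\vartheta)=(t,\rho,\vartheta+t)\ .
\end{gather*}
Put $t_0=\pi/2-2\pi aL\in(0,\pi/2)$. The part $M$ of the level set
$\kappa=\cos^2t_0$ lying in the slab is given by
$$
\rho^2=1-\frac{\sin^2t_0}{\sin^2t}\ ,\qquad t_0\leq t\leq\pi-t_0\ .
$$
The right-hand side has simple zeros at the two endpoints, so $M$ is a
smooth sphere of revolution. On $M$ we have $|y|,|z|\leq\rho<1$, so $\beta$
and $\gamma$ preserve $M$. They also preserve its area form
$d\vartheta\wedge dt$, which is twice the quotient of the volume form by
$d\kappa$. The substitution $\vartheta=2\pi\theta$, $t=\pi/2+2\pi as$
identifies $M$ with $S_L$, up to a constant factor in the area form, and it
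turns $\beta\gamma$ into $T_{as+1/4}$.
\end{proof}

The maps $\beta$ and $\gamma$ cannot be placed in $\Sg$, since they are not
supported in disks. The next lemma allows us to use them nevertheless.

\begin{lemma}\label{l:ext}
If $2L<\area\Sg$, there is a homomorphism $\Phi\colon\Symp S_L\to A$ such
that $\Phi(h)=\cl h$ whenever $h$ is supported in a disk.
\end{lemma}

\begin{proof}
Let $\Gamma_p\subset\Symp S_L$ consist of the maps that are the identity
near the point $p$. Embedding the complement of a small disk around $p$ in
$\Sg$ defines a homomorphism $h\mapsto\cl h_p$ from $\Gamma_p$ to $A$, and
$\cl{\varphi h\varphi^{-1}}_{\varphi(p)}=\cl h_p$ for all
$\varphi\in\Symp S_L$.

We claim that $\cl h_p=\cl h_q$ for $h\in\Gamma_p\cap\Gamma_q$. After a
conjugation we may assume that $p$ and $q$ are the two poles. Then
$h=h_0T^j$, where $h_0\in\Symp_0P$ for an annulus $P$ around the equator,
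and $T$ is a Dehn twist about the equator that commutes with $\iota$. We
have $\cl{h_0}_p=\cl{h_0}_q$ by Proposition~\ref{p:local}, and
$\cl T_p=\cl{\iota T\iota}_q=\cl T_q$. This proves the claim, and we drop
the subscripts.

Now fix $p$. Given $\varphi\in\Symp S_L$, choose a point
$r\notin\{p,\varphi(p)\}$. By (M3) some $h\in\Gamma_r$ agrees with $\varphi$
near $p$. Thus $\varphi=hk$ with $h\in\Gamma_r$ and $k\in\Gamma_p$, and we
set
$$
\Phi(\varphi)=\cl h+\cl k\ .
$$
For fixed $r$, any other decomposition has the form $(hl)(l^{-1}k)$ with
$l\in\Gamma_r\cap\Gamma_p$, and gives the same value. For two choices $r_1$
and $r_2$ we can take $h\in\Gamma_{r_1}\cap\Gamma_{r_2}$, again by (M3). So
$\Phi$ is well defined. If $\varphi$ is supported in a disk, we can choose
$r$ outside this disk and take $k=1$, so $\Phi(\varphi)=\cl\varphi$.

Given $\varphi$ and $\varphi'$, choose
$r\notin\{p,\varphi(p),\varphi\varphi'(p)\}$ and write $\varphi=hk$ as
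above. The point $r'=k^{-1}(r)=\varphi^{-1}(r)$ differs from $p$ and
$\varphi'(p)$, so $\varphi'=h'k'$ with $h'\in\Gamma_{r'}$ and
$k'\in\Gamma_p$. Then
$$
\varphi\varphi'=(h\cdot kh'k^{-1})(kk')\in\Gamma_r\,\Gamma_p\ ,
$$
which shows that $\Phi(\varphi\varphi')=\Phi(\varphi)+\Phi(\varphi')$.
\end{proof}

We now choose our Dehn twists so that they are assembled from linear
twists. Fix a smooth function $\chi$ with $\chi(s)=0$ for $s\leq-1$ and
$\chi(s)+\chi(-s)=1$. Put
$$
w(s)=s\chi(s)\ ,\qquad f(s)=w(s+\tfrac12)-w(s-\tfrac12)\ .
$$
Then $w(s)-w(-s)=s$. Consequently $f(s)+f(-s)=1$, with $f=0$ for
$s\leq-3/2$ and $f=1$ for $s\geq3/2$. So $T_{f(cs)}$ is a right-handed Dehn
twist of the annulus $|s|\leq2/c$, and it commutes with $\iota$. We call it
a \emph{standard twist} if $c=1$ and a \emph{narrow twist} if $c=2$.

\begin{proposition}\label{p:twist}
A standard or narrow twist is null if its annulus lies in a disk
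$D\subset\Sg$ with $2\area D<\area\Sg$.
\end{proposition}

\begin{proof}
Consider a sphere $S_L$ with $1/c<L\leq\area D$. Since $T_{1/4}$ has order
$4$, Lemmas~\ref{l:cubic} and~\ref{l:ext} give $12\,\Phi(T_{as})=0$ for all
small $a>0$. Writing $T_{as}=(T_{as/12n})^{12n}$ with $n$ large, we obtain
$\Phi(T_{as})=0$ for all $a>0$. By~\eqref{e:flip},
$$
T_{cs/2}=T_{w(cs)/2}\cdot\iota\,T_{w(cs)/2}\,\iota\ ,
$$
so $\Phi(T_{w(cs)})=2\,\Phi(T_{w(cs)/2})=0$. The map $T_{w(cs)}$ is
supported in the disk $s\geq-1/c$ of $S_L$. Hence
\begin{equation}\label{e:cap}
\cl{T_{w(cs)}}=0\qquad\text{on every such sphere } S_L\ .
\end{equation}

One boundary circle of the given annulus bounds a disk in $D$ on the side
away from the annulus. Applying $\iota$ if necessary, we may assume that it
is the circle $s=2/c$. By Moser's theorem the coordinates near the support
of the twist extend over the union of the annulus and this disk, and
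identify the union with $\{s\geq-2/c\}\subset S_\ell$ for some $\ell>2/c$.
There we have
$$
T_{f(cs)}=T_{w(cs+1/2)}\,T_{w(cs-1/2)}^{-1}\ .
$$
After a translation of $s$, the two maps on the right are those
of~\eqref{e:cap} with $L=\ell\pm1/(2c)$. So both are null.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

\subsection{Two relations}
Let $P$ be a disk $D$ with three holes removed, and let
$\delta_1,\dots,\delta_4$ be its boundary curves. The lantern
relation~\cite[Section~5.1]{FM} provides curves $\alpha_1,\alpha_2,\alpha_3$,
each separating the $\delta_j$ into two pairs, such that
$t_{\alpha_1}t_{\alpha_2}t_{\alpha_3}=t_{\delta_1}t_{\delta_2}t_{\delta_3}
t_{\delta_4}$ in the mapping class group of $P$. Give $D$ an area form so
large that there are standard twists $U_i$ about the $\alpha_i$ and $V_j$ in
collars of the $\delta_j$, these collars being disjoint from each other and
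from the annuli of the $U_i$. Let $V_j'$ be the narrow twist in the annulus
of $V_j$. Scaling $\omega$ does not change $G$, so we may assume that
$2\area D<\area\Sg$. The maps
$$
\xi_1=U_1U_2U_3\,(V_1V_2V_3V_4)^{-1}\ ,\qquad
\xi_2=(U_1U_2U_3)^2\,(V_1'V_2'V_3'V_4')^{-2}
$$
belong to $\Symp_0P$. If we embed $P$ through an embedding of $D$, every
factor is null by Proposition~\ref{p:twist}. Thus
$\cl{\xi_1}=\cl{\xi_2}=0$.

Let $\tilde P\to P$ be the double covering that is non-trivial over each
$\delta_j$. It is a torus with four holes. Each $\alpha_i$ lifts to two
non-separating curves, because the preimage of either side of $\alpha_i$ is
connected. So $U_i$ lifts to a product $U_i^+U_i^-$ of two standard twists.
Over a collar of $\delta_j$ we have coordinates
$(\tilde\theta,\tilde s)=(\theta/2,2s)$, in which $(V_j')^2$ lifts to a
standard twist $\tilde V_j$. Therefore
$$
\tilde\xi_2=(U_1^+U_1^-U_2^+U_2^-U_3^+U_3^-)^2\,
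(\tilde V_1\tilde V_2\tilde V_3\tilde V_4)^{-1}\ .
$$

Since $g\geq3$, both $P$ and $\tilde P$ embed in $\Sg$ with all these curves
non-separating. For $P$, attach a second four-holed sphere. For $\tilde P$,
join the boundary circles in pairs by two annuli. In both cases add $g-3$
handles to an attached piece and apply (M2). With these embeddings $\xi_1$
and $\tilde\xi_2$ become words $W_1$ and $W_2$ in non-separating standard
twists of $\Sg$. By Proposition~\ref{p:local} both words represent elements
of $N$.

\subsection{The foliated bundle}
The word $W_2W_1^8$ has $12+8\cdot3=36$ positive letters and $4+8\cdot4=36$
negative ones. By (M3), all non-separating standard twists are conjugate in
$G$. By the definition of $N$ there is an identity
\begin{equation}\label{e:rel}
W_2W_1^8\,k_1k_2\cdots k_{2m}=1
\end{equation}
in $G$, where $k_i\in G_0$ and $k_{2i}$ is conjugate in $G$ to
$k_{2i-1}^{-1}$. So the letters of~\eqref{e:rel} fall into pairs, each
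letter being conjugate to the inverse of its partner.

The identity defines a foliated $\Sg$-bundle $E_0$ over a sphere with
$72+2m$ holes, whose boundary holonomies are its letters. Glue the boundary
components of $E_0$ in pairs, using the conjugating elements. The result is
a foliated bundle $E$ over a closed oriented surface, with total holonomy
in $G$. By Novikov additivity, $\sign E=\sign E_0$.

\subsection{The signature}
We use the basic facts on Lefschetz fibrations from~\cite[Chapter~8]{GS}.
Fill the holes belonging to the $k_i$ with copies of $\Sg\times D^2$, and
the other holes with neighborhoods of singular fibers of the appropriate
chirality. All these pieces have signature zero, because the vanishing
cycles are non-separating. We obtain the achiral Lefschetz fibration over
$S^2$ with monodromy word $W_2W_1^8$. It is a fiber sum of fibrations $X_i$
with the words $W_i$, so
$$
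\sign E=\sign X_2+8\sign X_1\ .
$$

Write $W_i=vd^{-1}$, where $d$ is the product of the four boundary twists of
$K=P$ or $K=\tilde P$, respectively. For a surface $F\supset K$, let
$Y_v(F)$ and $Y_d(F)$ be the Lefschetz fibrations over $D^2$ with fiber $F$
defined by the positive words $v$ and $d$. Then
$$
\sign X_i=\sign Y_v(\Sg)-\sign Y_d(\Sg)\ .
$$
This difference is unchanged if $\Sg$ is replaced by any other closed
surface $F\supset K$. Indeed, $Y_v(F)$ arises from $Y_v(K)$ by attaching the
cobordism
$$
\big(\partial Y_v(K)\times[0,1]\big)\cup\big((F\setminus\Int K)\times D^2\big)
$$
along the whole boundary. The cobordism depends only on $F$ and on the
mapping class of $v$ in $K$, which equals that of $d$. So its signature
cancels in the difference.

Take for $F$ the surface obtained by capping off $K$ with four disks. Then
$Y_d(F)$ is $F\times D^2$ blown up four times, and has signature $-4$. For
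$K=P$, the manifold $Y_v(F)$ is $S^2\times D^2$ blown up three times, and
has signature $-3$. For $K=\tilde P$, the word $v$ is a product of twelve
non-separating right-handed twists that is trivial in the mapping class
group of the torus. So $Y_v(F)$ is the complement of a neighborhood of a
regular fiber in the rational elliptic surface, and has signature $-8$.
Hence $\sign X_1=1$ and $\sign X_2=-4$, and
$$
\sign E=-4+8=4\ .
$$
This proves Theorem~\ref{th:main}. \qed

\section{Further remarks}\label{s:final}

\begin{remark}
The signature of a surface bundle over a surface is divisible by
$4$~\cite{Meyer}, and $H_2(\Mg;\bZ)\cong\bZ$ for
$g\geq4$~\cite{Harer,KS}. So the bundle $E$ represents a generator, and for
these genera we recover the surjectivity of
$H_2(\Symp^\delta\Sg;\bZ)\to H_2(\Mg;\bZ)$ proved in~\cite[Section~2.1]{KM}.
Here $\delta$ stands for the discrete topology.
\end{remark}

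\begin{remark}
The argument is unchanged if $G$ and $G_0$ are replaced by $\Symp F$ and
$\Symp_0F$, where $F$ is $\Sg$ with an open disk removed. The holonomy in
Theorem~\ref{th:main} can therefore be made the identity on a disk. This is
the input for the non-vanishing of the powers of the first
Mumford--Morita--Miller class in~\cite[Theorem~3]{KM}. There it requires a
separate argument, using the Calabi homomorphism and the perfectness of its
kernel.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F.~Atiyah, \emph{The signature of fibre-bundles}, in:
Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969,
73--84.

\bibitem{Banyaga} A.~Banyaga, \emph{Sur la structure du groupe des
diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math.
Helv. \textbf{53} (1978), 174--227.

\bibitem{B} A.~Banyaga, \emph{The Structure of Classical Diffeomorphism
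Groups}, Kluwer, 1997.

\bibitem{Edtmair} O.~Edtmair, \emph{Smooth perfectness of Hamiltonian
diffeomorphism groups}, arXiv:2509.16327.

\bibitem{EKKOS} H.~Endo, M.~Korkmaz, D.~Kotschick, B.~Ozbagci and
A.~Stipsicz, \emph{Commutators, Lefschetz fibrations and the signatures of
surface bundles}, Topology \textbf{41} (2002), 961--977.

\bibitem{EN} H.~Endo and S.~Nagami, \emph{Signature of relations in mapping
class groups and non-holomorphic Lefschetz fibrations}, Trans. Amer. Math.
Soc. \textbf{357} (2005), 3179--3199.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class
Groups}, Princeton Univ. Press, 2012.

\bibitem{G1} W.~M.~Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of
Math. \textbf{146} (1997), 475--507.

\bibitem{G2} W.~M.~Goldman, \emph{The modular group action on real
$SL(2)$-characters of a one-holed torus}, Geom. Topol. \textbf{7} (2003),
443--486.

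\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{$4$-Manifolds and Kirby
Calculus}, Amer. Math. Soc., 1999.

\bibitem{Harer} J.~Harer, \emph{The second homology group of the mapping
class group of an orientable surface}, Invent. Math. \textbf{72} (1983),
221--239.

\bibitem{Kodaira} K.~Kodaira, \emph{A certain type of irregular algebraic
surfaces}, J. Analyse Math. \textbf{19} (1967), 207--215.

\bibitem{KO} M.~Korkmaz and B.~Ozbagci, \emph{On sections of elliptic
fibrations}, Michigan Math. J. \textbf{56} (2008), 77--87.

\bibitem{KS} M.~Korkmaz and A.~I.~Stipsicz, \emph{The second homology groups
of mapping class groups of orientable surfaces}, Math. Proc. Cambridge
Philos. Soc. \textbf{134} (2003), 479--489.

\bibitem{KM} D.~Kotschick and S.~Morita, \emph{Signatures of foliated
surface bundles and the symplectomorphism groups of surfaces}, Topology
\textbf{44} (2005), 131--149.

\bibitem{Meyer} W.~Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math.
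Ann. \textbf{201} (1973), 239--264.

\bibitem{Moser} J.~Moser, \emph{On the volume elements on a manifold},
Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{N1} S.~Nariman, \emph{Stable homology of surface diffeomorphism
groups made discrete}, arXiv:1506.00033.

\bibitem{N2} S.~Nariman, \emph{On the moduli space of flat symplectic
surface bundles}, arXiv:1612.00043.

\end{thebibliography}

\end{document}
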